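# Gibbs measures of the wetting model with δ-pinning in (2+1)-dimension via free boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gibbs measures of the Gaussian wetting model with δ-pinning, without any assumption of growth or symmetry. Let $F>0$ be the free energy. In the physical dimension $d=2$ we prove that the Gibbs measure is unique whenever $F<\pi$. For arbitrary $F$, every extremal Gibbs measure is either the dry state or has one straight, periodic contact line, whose normal is a primitive lattice vector $q$ with $\pi|q|^2\le F$. The constant $\pi$ is the threshold suggested by the elasticity theory of contact lines. The proof rests on a regularity theorem for $d=2,3,4$ and arbitrary boundary conditions: above a random microscopic scale, the boundary of a droplet is flat and satisfies Young's law.

## 1 Introduction

A wall that is partially wetted by a liquid can carry a microscopic film or a macroscopic droplet. The droplet ends in a contact line, along which it meets the wall at Young's angle. In the effective description, the surface of the liquid is a field of heights $\phi\in[0,\infty)^{\mathbb Z^d}$. For a finite set $\Lambda$, a boundary condition $b\ge0$ and a pinning strength $s>0$, its law is

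$$
\mu_\Lambda^b(d\phi)=\frac{e^{-H_\Lambda(\phi)}}{Z_\Lambda^b}\prod_{x\in\Lambda}\big(\mathbb 1_{\phi_x>0}\,d\phi_x+s\,\delta_0(d\phi_x)\big),\qquad \phi=b\text{ outside }\Lambda. \tag{1.1}
$$

Here $H_\Lambda(\phi)=\frac12\sum(\phi_x-\phi_y)^2$, summed over the edges that meet $\Lambda$. Fattler, Grothaus and Voßhall [FGV] constructed the corresponding dynamical wetting model. It is a $\mu_\Lambda^b$-symmetric diffusion solving

$$
d\phi_t(x)=\mathbb 1_{\phi_t(x)>0}\big(\Delta\phi_t(x)\,dt+\sqrt2\,dB_t(x)\big)+\tfrac1s\mathbb 1_{\phi_t(x)=0}\,dt,\qquad x\in\Lambda. \tag{1.2}
$$

This paper concerns the equilibrium states in infinite volume. These are the *Gibbs measures*, the probability measures whose conditional laws in finite sets are given by (1.1).

Let $p$ be the limit of $|\Lambda|^{-1}\log Z^0_\Lambda$ along cubes, and let $p_G$ be the same limit for the free field without wall and pinning. The *free energy* is $F=p-p_G$, and partial wetting means $F>0$. This holds for all $s$ if $d\ge3$ [BDZ], and for $s>s_c>0$ if $d=2$ [CV]. Velenik [V] proved pathwise localization throughout this regime. Macroscopic shapes were derived from variational problems in [BI] and [FS]; see [Fu] for an overview. For the integer-valued solid-on-solid model, translation invariant Gibbs measures are studied in [La].

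A growing boundary condition produces a droplet, and one may try to keep its contact line near the origin while $\Lambda\uparrow\mathbb Z^d$. Whether this is possible is the wetting counterpart of the problem solved for the planar Ising model by Aizenman [A] and Higuchi [H]. We know of no earlier result on it. We prove:

> *Let $d=2$. If $0<F<\pi$, there is exactly one Gibbs measure, the dry state. For every $F>0$, any other extremal Gibbs measure has a straight, periodic contact line with a primitive normal $q\in\mathbb Z^2$ such that $\pi|q|^2\le F$.*

For instance, uniqueness holds for $1.5\le s\le27$. The constant has a heuristic explanation. A contact line has a nonlocal elastic energy [JG], and a lattice step of width $1/|q|$ in a line of length $r$ costs $\frac{F}{\pi|q|^2}\log r$. It can be placed at about $r$ positions. This is the balance found by Thouless [T] for inverse-square chains and established for the Ising chain in [ACCN]. We do not prove the converse statement, that contact lines exist for $F>\pi|q|^2$.

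Several ideas are borrowed. The transfer of free boundary regularity to large scales, with a Liouville theorem as a consequence, was carried out for deterministic periodic media by Feldman [Fe]. We use the theory of almost minimizers [DT, DS] and a penalization as in [CL]. Cluster swapping is taken from Sheffield [S]. The comparison of boundary conditions at bounded cost goes back to [BLP]. The truncated second moment in Lemma 5.3 follows Berestycki's treatment [Be] of Gaussian multiplicative chaos. It accounts for the entropy of the position of a step without assuming that the contact line is rigid at that position.

The paper is organized as follows. Section 2 collects estimates that hold for all boundary conditions. Section 3 relates the field to the one-phase Bernoulli problem. Section 4 treats the dry phase. Section 5 compares a planar Gibbs measure with its translates, and Section 6 draws the conclusions. The main results are the following.

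1. For $d\le4$ and arbitrary boundary conditions, contact lines are flat with slope $\sqrt{2F}$ above a random scale with stretched exponential tails, see Theorem 3.3.
2. For $d\le4$, every extremal Gibbs measure is the dry state or is asymptotic to a half-space solution, see Theorem 4.3.
3. For $d=2$, only the finitely many directions with $\pi|q|^2\le F$ can occur, and the Gibbs measure is unique if $F<\pi$, see Theorem 6.1.

## 2 The probabilistic background

The following is assumed throughout.

**Condition 2.1.** $2\le d\le4$ and $F>0$. We put $\theta:=\sqrt{2F}$.

**Remark 2.2.** The bound on $d$ enters only through the flatness of minimizing cones in Proposition 3.2. The preprint [O] asserts this flatness for $d\le6$. Given that result, Sections 2–4 hold for $d\le6$.

Constants $c,C>0$ depend on $d$ and $s$ unless stated otherwise. We write $B_\rho(z)$ for Euclidean balls, $\Lambda_r(z)$ for the sites of $z+(-r,r)^d$, and $\partial\Lambda$ for the outer boundary. A *dyadic* number is a power of two. The free field in $\Lambda$ with boundary values $b$ has law $\mathcal N^b_\Lambda$, and its mean is the harmonic extension $h_\Lambda b$. Its partition function for $b=0$ is $Z^G_\Lambda$. We put $(\tau_k\phi)_x=\phi_{x+k}$ and write $\preceq$ for stochastic domination.

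We use some standard facts, see [Fu, G]. The measures $\mu^b_\Lambda$ satisfy the FKG inequality and increase with $b$. Hence $\mu^0_\Lambda$ increases with $\Lambda$ and is dominated by every Gibbs measure. Conditioning on $\phi_x=0$ amounts to removing $x$ from $\Lambda$ with boundary value $0$. Every Gibbs measure is a mixture of extremal ones, and these are tail trivial.

### 2.1 The free energy

A *cell* is a cube $Q\in[0,\ell]^d+\ell\mathbb Z^d$, where $\ell\ge2$ is an integer. Its interior sites form $Q^\circ$, and the sites on the faces of the cells form the *grid*. For $K\ge1$ let $Z^b_{Q^\circ}(K)$ be the contribution to $Z^b_{Q^\circ}$ of the configurations with $|\nabla\phi|\le K$ on all edges of $Q$.

**Lemma 2.3.**

(i) There is $c_*>0$ such that $\mu^0_\Lambda(\phi_x=0)\ge c_*$ for all $\Lambda\ni x$.

(ii) $\log Z^0_{Q^\circ}\ge p\ell^d-C\ell^{d-1}$ and $|\log Z^G_{Q^\circ}-p_G\ell^d|\le C\ell^{d-1}\log\ell$.

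(iii) $\log Z^b_{Q^\circ}(K)\le p\ell^d+CK^2\ell^{d-1}$ for all $b$.

*Proof.* (i) Expand the product in (1.1) and drop the wall. Conditional variances of the free field are at least $1/(2d)$, which gives the upper bound in

$$
\log s-p_G\le F(s)\le\log\big(1+s\sqrt{d/\pi}\big). \tag{2.1}
$$

The lower bound comes from $\phi\equiv0$. As $\Lambda\uparrow\mathbb Z^d$, the probability $\mu^0_\Lambda(\phi_x=0)$ decreases to a limit $c_*$ independent of $x$. This is also the limit of $|\Lambda|^{-1}\partial_{\log s}\log Z^0_\Lambda$ along cubes. Convexity in $\log s$ gives $c_*\log(s/s')\ge F(s)-F(s')$, which is positive for small $s'$.

(ii) Let $\Lambda$ be the interior of a cube made of $n^d$ cells, and let $S$ be its set of grid sites. By FKG,
$$c_*^{|S|}\le\mu_\Lambda^0(\phi=0\text{ on }S)=s^{|S|}(Z^0_{Q^\circ})^{n^d}/Z^0_\Lambda .$$
Let $n\to\infty$. The second estimate is a Riemann sum approximation for the logarithms of the Dirichlet eigenvalues.

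(iii) Extend $b$ to the grid by reflections in the faces. In $Z^0_\Lambda$, restrict the grid values to $[b_x,b_x+1]$. Every cell that does not touch $\partial\Lambda$ contributes at least $Z^b_{Q^\circ}(K)e^{-CK^2\ell^{d-1}}$. The other $O(n^{d-1})$ cells contribute positive factors that do not depend on $n$. Let $n\to\infty$. ∎

### 2.2 A priori estimates

**Lemma 2.4.** For all $\Lambda$, $b$ and $t\ge0$,
$$\mu_\Lambda^b\big(H_\Lambda(\phi-h_\Lambda b)\ge C|\Lambda|+t\big)\le e^{-t/2}.$$

*Proof.* With $h=h_\Lambda b$ we have $H_\Lambda(\phi)=H_\Lambda(h)+H_\Lambda(\phi-h)$. Restricting to $0<\phi-h<1$ gives $Z_\Lambda^b\ge e^{-H_\Lambda(h)-d|\Lambda|}$. The integral of $e^{-H_\Lambda(\phi-h)/2}$ against the product measure in (1.1) is at most $C^{|\Lambda|}$. To see this, keep only the edges $\{x,x-e_1\}$, $x\in\Lambda$, and integrate in decreasing order of $x_1$. Markov's inequality concludes the proof. ∎

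**Lemma 2.5.** Let $r$ be large, $(\log r)^2\le K\le r$ and $\Lambda\supset\Lambda_{4r}(z)$. For every $b$, the following holds outside an event of $\mu^b_\Lambda$-probability at most $r^Ce^{-K/2}$. If $\phi_z\le r$, then on $\Lambda_{2r}(z)$ we have $\phi\le Cr$, $|\nabla\phi|\le K$ and $\sum|\nabla\phi|^2\le Cr^d$.

*Proof.* Apply Lemma 2.4 with $t=K$ to all cubes contained in $\Lambda_{4r}(z)$. Fix $x\in\Lambda_{2r+1}(z)$. Put $Q_0=\Lambda_{4r}(z)$ and $Q_j=\Lambda_{r_j}(x)$ for $j\ge1$, where $r_j=2^{-j}r$, until $r_j$ is of order one. Let $h_j=h_{Q_j}\phi$.

By Poincaré's inequality, the mean square of $\phi-h_j$ on $Q_j$ is at most $C(r_j^2+K)$. Interior estimates for the harmonic function $h_{j+1}-h_j$ give
$$|h_{j+1}-h_j|(x)+r_j|\nabla(h_{j+1}-h_j)|(x)\le C(r_j+\sqrt K).$$
Summing over $j$ yields $|\phi-h_0|(x)\le Cr$ and $|\nabla(\phi-h_0)|(x)\le C(\log r+\sqrt K)$. In particular $h_0(z)\le Cr$. As $h_0\ge0$, Harnack's inequality gives $h_0\le Cr$ and $|\nabla h_0|\le C$ on $\Lambda_{3r}(z)$. The three claims follow. ∎

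**Corollary 2.6.** Let $\Lambda_n\uparrow\mathbb Z^d$ and let $b_n$ be arbitrary. Every weak limit point of $\mu^{b_n}_{\Lambda_n}$ on $[0,\infty]^{\mathbb Z^d}$ has the form $t\nu+(1-t)\delta_{\phi\equiv\infty}$, where $\nu$ is a Gibbs measure. The measures $\mu^0_{\Lambda_n}$ increase to a translation invariant Gibbs measure $\mu^{\rm dry}$, the *dry state*.

*Proof.* By Lemma 2.5, under a limit point either all heights are finite or none is. The DLR equations pass to the limit when tested against continuous local functions with compact support in finite heights. This proves the first claim.

For $b_n=0$ the limit exists by monotonicity and does not depend on the sequence $\Lambda_n$. Lemma 2.3(i) gives $t\ge c_*$. The Gibbs measure $\nu$ dominates every $\mu^0_{\Lambda_n}$, and hence their limit. So $t=1$. ∎

## 3 The associated free boundary problem

For $v\ge0$ consider the Alt–Caffarelli functional
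$$J(v)=\int\Big(\tfrac12|\nabla v|^2+F\,\mathbb 1_{v>0}\Big)\,dx .$$
A *profile* is a function $P(x)=\theta(x\cdot\nu-a)^+$ with $|\nu|=1$ and $a\in\mathbb R$. On a given ball, a profile may vanish identically.

### 3.1 Almost minimality

Let $\ell$ be large and put $r=\ell^{10}$, $K=\ell^{1/(20d)}$, $\mathbf Q=[-r,r]^d$ and $\Lambda=\Lambda_r(0)$. Let $\mathcal L$ be the event that $\phi\le r^2$ and $|\nabla\phi|\le K$ in $\mathbf Q$.

For $\phi\in\mathcal L$, replace $\phi$ in each $Q^\circ$ by its harmonic extension and interpolate multilinearly. Call the result $u$, and put $v=(u-dK\ell)^+$. Then $|v-\phi|\le2dK\ell$. The trace of $v$ on $\partial\mathbf Q$ depends only on the boundary condition. Let $m$ be the minimum of $J$ on $\mathbf Q$ with this trace.

**Proposition 3.1.** For all $b$,
$$\mu^b_\Lambda\big(\mathcal L\cap\{J(v)>m+r^d\ell^{-1/5}\}\big)\le e^{-r^{d-1}}.$$

*Proof.* We may assume that $\mathcal L$ is not empty, so that $m\le CK^2r^d$.

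*Upper bound.* Call a cell *low* if $\phi\le dK\ell$ on its faces, and *high* otherwise. Then $v=0$ on low cells. On $\mathcal L$, a high cell contains no zero of $\phi$. Multilinear interpolation does not increase the Dirichlet energy, and there are $O(r^d/\ell)$ edges in the grid. Hence

$$
J(v)\le\sum_{Q\text{ high}}\big(H_{Q^\circ}(u)+F\ell^d\big)+CK^2r^d/\ell. \tag{3.1}
$$

Fix the grid values. A high cell has weight at most $Z^G_{Q^\circ}e^{-H_{Q^\circ}(u)}$, and a low cell is bounded by Lemma 2.3(iii). The grid values range over a set of measure at most $(r^2+s)^{Cr^d/\ell}$. By Lemma 2.3(ii) and (3.1), the event $\mathcal L\cap\{J(v)>t\}$ therefore contributes at most

$$
\exp\big(p|\mathbf Q|-t+CK^2r^d/\ell\big) \tag{3.2}
$$

to $Z^b_\Lambda$.

*Lower bound.* Let $v^*$ be a minimizer. Extend it to $\mathbb R^d$ by the nearest point projection onto $\mathbf Q$; the extension is $CK$-Lipschitz outside $\mathbf Q$. Put $v_1(x)=v^*((1+2\ell/r)x)$. Let $w_0(x)$ be the average of $v_1$ over $x+[-\ell,\ell]^d$, and let $w=(w_0-K\ell^2)^+$. Then $|w-b|\le CK\ell^2$ on $\partial\Lambda$. By Jensen's inequality,
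$$H_\Lambda(w)\le\tfrac12\int_{\mathbf Q}|\nabla v^*|^2+CK^2\ell r^{d-1}.$$

Call a cell *wet* if it touches $\partial\mathbf Q$ or if $w$ is positive at one of its sites. In the second case, the mean of $v_1$ over the tripled cell $3Q$ is at least $cK\ell^2$. Poincaré's inequality then gives $|Q\cap\{v_1=0\}|\le CK^{-2}\ell^{-2}\int_{3Q}|\nabla v_1|^2$. So the wet cells have total volume at most $|\{v^*>0\}\cap\mathbf Q|+Cr^d/\ell^2$.

We restrict $Z^b_\Lambda$ as follows.

- At a grid site, require $\phi_x=0$ if $w(x)=0$, and $\phi_x\in[w(x),w(x)+1]$ otherwise.
- In the interior of a wet cell, require $\phi=w+K+\zeta$ with $|\zeta|<K$.

Let $\tilde w$ equal $b$ on $\partial\Lambda$, the chosen values on the grid, $w+K$ in the interior of wet cells, and $0$ elsewhere. Then $H_\Lambda(\tilde w-w)\le CK^2r^d/\ell$, so $H_\Lambda(\tilde w)\le H_\Lambda(w)+CK^2r^d\ell^{-1/2}$.

We have $\mathcal N^0_{Q^\circ}(\max|\zeta|<K)\ge\frac12$. By the symmetry $\zeta\mapsto-\zeta$ and Jensen's inequality, a wet cell contributes at least $\frac12Z^G_{Q^\circ}e^{-H_{Q^\circ}(\tilde w)}$. Every other cell contributes $Z^0_{Q^\circ}$. Lemma 2.3(ii) gives
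$$\log Z_\Lambda^b\ge p|\mathbf Q|-m-CK^2r^d\ell^{-1/2}.$$
Dividing (3.2) by this bound proves the claim. ∎

### 3.2 Flatness

A function $w\ge0$ is a *$\kappa$-almost minimizer* if $J(w;B)\le(1+\kappa t)J(w';B)$ for every ball $B$ of radius $t$ and every $w'$ with the same trace on $\partial B$. The next statement combines known results.

**Proposition 3.2.** Given $M$, there are $\kappa_0,\alpha_0,C>0$ with the following property. Let $w$ be a $\kappa_0$-almost minimizer in $B_1$ with $\|w\|_{H^1}\le M$. Then $w$ is $C$-Lipschitz in $B_{1/2}$. If $\lambda<1/4$ and $w(0)\le2\lambda$, there is a profile $P$ with $|w-P|\le C\lambda^{1+\alpha_0}$ in $B_\lambda$.

*Proof.* The Lipschitz bound is [DS, Theorem 1.1]. By [DS, Lemmas 3.4, 3.5], $w$ is nondegenerate: $w(x)\ge ct$ if $w>0$ in $B_t(x)$, and $\max_{B_t(x)}w\ge ct$ if $x\in\partial\{w>0\}$.

For $d\le4$, nonzero homogeneous minimizers are profiles [AC, CJK, JS]. By Weiss's monotonicity formula [W], so is every entire Lipschitz minimizer with a free boundary point. Limits of uniformly Lipschitz almost minimizers with $\kappa\to0$ are minimizers [DT, Section 9]. By compactness, for each $\varepsilon>0$ there is therefore a fixed scale at which $w$ is $\varepsilon$-close, after rescaling, to a profile around every free boundary point $x_0\in B_{1/4}$.

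Take $\alpha_0=1/(d+4)$. By [DS, Lemma 4.5], if $\varepsilon$ is small and minimality holds up to an error $\varepsilon^{d+4}$, then $\varepsilon$-flatness in $B_1$ improves to $\varepsilon\eta^{1+\alpha_0}$-flatness in $B_\eta$, for a fixed $\eta$. Iteration gives a unit vector $\nu$ with
$$|w(x)-\theta((x-x_0)\cdot\nu)^+|\le C|x-x_0|^{1+\alpha_0}.$$

It suffices to treat small $\lambda$. By nondegeneracy, $w$ has a zero in $B_{C\lambda}$. Either $w$ vanishes in this ball, or the ball contains a free boundary point. The claim follows in both cases. ∎

For $\gamma\in(0,\frac12)$, let $\mathcal R(z,\rho)$ be the event that either $\phi_z>\rho$, or $|\phi-P|\le\rho^{1-\gamma}$ on $B_\rho(z)$ for some profile $P$.

**Theorem 3.3.** There is $\gamma>0$ such that, for all $\rho\ge2$, all $\Lambda\supset B_{\rho^2}(z)$ and all $b$,
$$\mu^b_\Lambda\big(\mathcal R(z,\rho)^c\big)\le Ce^{-\rho^\gamma}.$$

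*Proof.* Let $z=0$ and let $\rho$ be large. Choose $r=\ell^{10}$ of order $\rho^{1+\tau}$, with $\tau>0$ small. Suppose that $\phi_0\le\rho$ and that the exceptional events of Lemma 2.5 and Proposition 3.1 do not occur. Then $v\le Cr$, and $J(v)\le Cr^d$ by (3.1).

The function $\hat v(x)=v(rx)/r$ minimizes $J$ on $[-1,1]^d$ up to an error $\ell^{-1/5}$. Let $w\ge0$ minimize
$$J(w)+\ell^{-1/10}\|w-\hat v\|_{L^1}$$
among the functions with the trace of $\hat v$. Then $\|w-\hat v\|_{L^1}\le\ell^{-1/10}$ and $\|w\|_{H^1}\le C$. If $w'\ge0$ differs from $w$ only in a ball $B$ of radius $t$, then
$$\|w-w'\|_{L^1}\le Ct\,|\{w\ne w'\}|^{1/2}\|\nabla(w-w')\|_{L^2}\le Ct\big(J(w;B)+J(w';B)\big).$$
So $w$ is a $C\ell^{-1/10}$-almost minimizer.

The rescaled interpolation $\hat\phi$ of $\phi$ is $CK$-Lipschitz, and $\|w-\hat\phi\|_{L^1}\le C\ell^{-1/10}$. Hence
$$|w-\hat\phi|\le C(K^d\ell^{-1/10})^{1/(d+1)}=C\ell^{-1/(20(d+1))}\quad\text{in }B_{1/4}.$$
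Put $\lambda=\rho/r$. For small $\tau$, this error is at most $\lambda^{1+\alpha_0}$. Proposition 3.2 yields a profile with $|\phi-P|\le C\rho\lambda^{\alpha_0}$ on $B_\rho(0)$. Any sufficiently small $\gamma$ works. ∎

From now on $\gamma$ is fixed. We call $z$ *$\rho$-dry* if $\phi\le c_0\rho$ on $B_\rho(z)$, where $c_0=\min(1,\theta/4)$.

**Remark 3.4.** Two elementary facts hold for all large $\rho$.

(i) If $z$ is $\rho$-dry and $\mathcal R(z,\rho)$ occurs, then $z$ is $\rho/2$-dry. Indeed, the profile must vanish on $B_{\rho/2}(z)$.

(ii) Suppose that on a ball of radius $c\rho$ one profile is at least $c\rho$ and differs from a second profile by $O(\rho^{1-\gamma})$. Then both are affine on that ball. So their normals differ by $O(\rho^{-\gamma})$, and their affine parts differ by $O(\rho^{1-\gamma})$ within distance $O(\rho)$.

**Proposition 3.5.** Under any Gibbs measure $\mu$, almost surely one of the following holds.

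(D) $\phi_x=o(|x|)$.

(W) There is a unit vector $e$ such that $|\phi_x-\theta(x\cdot e)^+|\le C|x|^{1-\gamma}$ for all large $|x|$.

The constant $C$ is deterministic. If (D) holds almost surely, then $\mu(\phi_x>t)\le Ce^{-ct^\gamma}$ for all $x$ and $t$.

*Proof.* By the Borel–Cantelli lemma, $\mathcal R(0,\rho)$ holds for all large dyadic $\rho$. Let $(\nu_\rho,a_\rho)$ be the parameters of the profiles. Since $\phi_0<\infty$, eventually $a_\rho\ge-C\rho^{1-\gamma}$.

If $a_\rho>\rho/2$ for all large $\rho$, then (D) holds. Otherwise $a_\rho\le\rho/2$ for some large $\rho$. Remark 3.4(ii) gives $|a_{2\rho}-a_\rho|\le C\rho^{1-\gamma}$ and $|\nu_{2\rho}-\nu_\rho|\le C\rho^{-\gamma}$. In particular $a_{2\rho}\le\rho$, so these bounds propagate to all larger scales. Summing them gives (W).

Under (D), every $x$ is $\rho$-dry for all large $\rho$. By Remark 3.4(i), a large value $\phi_x>t$ forces $\mathcal R(x,\rho)$ to fail for some dyadic $\rho\ge ct$. ∎

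By translation invariance, $\mu^{\rm dry}$ satisfies (D).

## 4 Analysis of the dry phase by a balance of forces

Let $S_x=\sum_{y\sim x}\phi_y$. For a measure satisfying the DLR equation at $x$ and having finite means, put
$$\mathsf m(x)=E\phi_x,\qquad \mathsf p(x)=P(\phi_x=0),\qquad \mathsf q(x)=E[S_x\mid\phi_x=0].$$
Given $S_x=S$, the height $\phi_x$ has density proportional to $e^{St-dt^2}$ on $(0,\infty)$ and an atom of relative weight $s$ at $0$. Since $\int_0^\infty(S-2dt)e^{St-dt^2}dt=-1$, we obtain

$$
\Delta\mathsf m(x)=\mathsf p(x)\big(\mathsf q(x)-1/s\big). \tag{4.1}
$$

This expresses that the drift in (1.2) has mean zero in equilibrium. For $\mu^{\rm dry}$ it gives $\mathsf q=1/s$. As $\mu^0_{\Lambda\setminus\{x\}}\preceq\mu^{\rm dry}(\,\cdot\mid\phi_x=0)$, we have $\mathsf q\le1/s$ for every $\mu^0_\Lambda$.

**Definition 4.1.** Let $\varepsilon_0=1/(4d^2)$ and $B=B_n(z)$. A boundary condition $b$ is *tame* for $B$ if
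$$\mu^b_B\big(\phi\le n^{\varepsilon_0}\text{ on }B\cup\partial B\big)\ge1-e^{-(\log n)^2}.$$

**Proposition 4.2.** If $n$ is large and $b$ is tame for $B=B_n(z)$, then $\mu^b_B(\phi_z)-\mu^0_B(\phi_z)\le n^{-10}$.

*Proof.* We write $o_n$ for quantities that are $O(n^{-N})$ for every $N$. Let $\phi\sim\mu^b_B$ and $\phi'\sim\mu^0_B$ be independent. Put $\psi=\phi-\phi'$ and $w=E\psi\ge0$. Mark the quantities of the two measures by $+$ and $-$. Since $\mathsf p^+\le\mathsf p^-$, $\mathsf q^-\le1/s$ and $\mathsf q^+\ge\mathsf q^-$, equation (4.1) gives

$$
\Delta w(y)\ge\mathsf p^+(\mathsf q^+-\mathsf q^-)(y)\ge\sum_{y'\sim y}E\big[\psi_{y'};\ \phi_y=\phi'_y=0\big]\ge0. \tag{4.2}
$$

*Step 1: clusters.* Given the fields, open the edges $\{x,y\}$ independently with probabilities $1-e^{-(\psi_x\psi_y)^+}$. Let $I$ be the union of the clusters that meet $\partial B$. Then $\psi>0$ on $I\cap B$.

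The joint weight of a closed edge depends on $\psi$ only through $|\psi_x|+|\psi_y|$. So exchanging $\phi$ and $\phi'$ on a cluster outside $I$ preserves the joint law. It follows that $w(x)=E[\psi_x;x\in I]$, and that the expectations in (4.2) may be restricted to $\{y'\in I\}$.

Fix a large dyadic $\lambda_0$. Call $y$ *good* if both fields are at most $\lambda_0$ at its neighbours. Let $I_y$ be defined like $I$ after deleting the edges at $y$. An edge $\{y,y'\}$ with $y'\in I_y$ is open with probability at most $\phi_y\psi_{y'}$. Condition on all heights other than those at $y$ and on all edges not incident to $y$. If $y$ is good, then $\phi_y$ has bounded conditional mean, and $\{\phi_y=\phi'_y=0\}$ has conditional probability at least $c$. On the latter event $I=I_y$. Therefore, for $y\in B_{3n/4}(z)$,

$$
P(y\in I,\ y\text{ good})\le C\sum_{y'\sim y}E\big[\psi_{y'};\ y'\in I_y,\ y\text{ good}\big]\le C\Delta w(y). \tag{4.3}
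$$

*Step 2: paths contain good sites.* Put $m=\lfloor n^{(2d+2)\varepsilon_0}\rfloor$ and let $x\in B_{n/2}(z)$. We claim that, with probability $1-o_n$, every self-avoiding path of $m$ steps from $x$ contains a good site.

By tameness and monotonicity we may assume that both fields are at most $n^{\varepsilon_0}$. Then all sites of the path are $\lambda_1$-dry for a dyadic $\lambda_1\le Cn^{\varepsilon_0}$. Suppose that none is good. By Remark 3.4(i), for one of the two fields and some dyadic $\lambda\in[\lambda_0,\lambda_1]$, the event $\mathcal R(y,\lambda)$ fails at $m/\lambda$ or more sites $y$ of the path.

Among these sites, choose $j=\lceil cm\lambda^{-2d-1}\rceil\ge cn^{\varepsilon_0}$ at mutual distances larger than $3\lambda^2$. Listed along the path, their successive displacements have total length at most $m$. So there are at most $(C\lambda^{2d+1})^{dj}$ choices. By Theorem 3.3 and the Markov property, each choice has probability at most $(Ce^{-\lambda^\gamma})^j$. For large $\lambda_0$ the product is at most $2^{-j}$, which proves the claim.

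*Step 3: iteration.* By Lemma 2.4, $E\phi_x^2\le n^C$. With Steps 1 and 2 this gives
$$w(x)\le n^{\varepsilon_0}P(x\in I)+o_n\le Cn^{\varepsilon_0}\sum_{|y-x|\le m}\Delta w(y)+o_n .$$
Let $W(t)=\sum_{B_t(z)}w$. Sum over $x$, and sum by parts against a smooth cutoff. Since $n^{\varepsilon_0}m^d\le n$, we obtain for $cn\le t\le n/4$ that
$$W(t)\le Cn^{\varepsilon_0}m^dt^{-2}W(2t)+o_n\le Cn^{-1}W(2t)+o_n .$$
Start from $W(n/2)\le n^{d+1}$ and iterate $d+12$ times. ∎

We arrive at the following Liouville theorem.

**Theorem 4.3.** An extremal Gibbs measure either equals $\mu^{\rm dry}$, or satisfies (W) almost surely with a deterministic vector $e$.

*Proof.* The alternatives (D) and (W) and the vector $e$ are tail measurable. Suppose that $\mu$ satisfies (D). By Proposition 3.5, $\phi$ is a tame boundary condition for $B=B_n(z)$ with probability $1-o_n$. Proposition 4.2 and the tail bound give
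$$\mu(\phi_z)\le\mu^0_B(\phi_z)+o(1)\le\mu^{\rm dry}(\phi_z)+o(1).$$
Since $\mu^{\rm dry}\preceq\mu$ and the means agree at every site, $\mu=\mu^{\rm dry}$. ∎

## 5 Analysis of the contact line by random shifts

In this section $d=2$, and $\mu$ is an extremal Gibbs measure satisfying (W) with direction $e$. Our goal is the following comparison.

**Theorem 5.1.** If $k\in\mathbb Z^2$ and $\theta\,k\cdot e<\sqrt{2\pi}$, then $\tau_k\mu\preceq\mu$.

In the wet region, $\tau_k\phi$ exceeds $\phi$ by about $\theta k\cdot e$. We remove this difference on the boundary of a large rectangle by raising one field and lowering the other. Each of the two shifts is singular where the rectangle crosses the contact line. Averaging over the crossing points makes the cost bounded.

We fix $k$ and a large dyadic $r$. Constants may now depend on $k$ and $e$, but never on $r$.

### 5.1 Crossing points

Let $x^\parallel$ be the coordinate of $x$ orthogonal to $e$. A *column* is a set $\{t\le x^\parallel<t+2\}$. Put
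$$S_\pm=\{z\in\mathbb Z^2:\ r\le\pm z^\parallel\le1.01r,\ |z\cdot e|\le r/100\}.$$
For $z_\pm\in S_\pm$ define
$$\Lambda=\Lambda(z_-,z_+)=\{x:\ z_-^\parallel<x^\parallel<z_+^\parallel,\ |x\cdot e|<r\},\qquad\Gamma=\partial\Lambda,\qquad\varrho(x)=\min_\pm|x-z_\pm| .$$

Let $G_z(M)$ be the event that

$$
|\phi_x-\theta((x-z)\cdot e)^+|\le M(1+|x-z|)^{1-\gamma} \tag{5.1}
$$

for all $x$, and put $G(M)=G_{z_-}(M)\cap G_{z_+}(M)$. For $\pm z^\parallel>0$ consider the outward sector
$$\Sigma_z=\{x:\ \pm(x-z)^\parallel\ge|(x-z)\cdot e|+|k|+2\}.$$
Let $E_z(M,R)$ be the event that (5.1) holds for all $x\in\Sigma_z$ with $|x-z|>R$. In every configuration,

$$
\text{a column contains at most }C_M+CR\text{ sites }z\text{ for which }E_z(M,R)\text{ holds.} \tag{5.2}
$$

Indeed, let $z,z'$ be two such sites with $t=(z'-z)\cdot e\ge R+C$. Test (5.1) at a site lying at distance about $4t$ from $z'$, outwards and orthogonally to $e$. This gives $\theta t\le CMt^{1-\gamma}+C$.

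For a constant $M_0$ put $E_z=E_z(M_0,0)$. Let $\mathbb P$ be the probability measure on triples $(z_-,z_+,\phi)$ proportional to $\mathbb 1_{E_{z_-}\cap E_{z_+}}\,\mu(d\phi)$. Let $\mathbb P'$ be its image under $\phi\mapsto\tau_k\phi$.

**Lemma 5.2.** For a suitable $M_0$ and all large $r$:

(i) The normalizing constant of $\mathbb P$ is at least $cr^2$.

(ii) Let $R\ge1$, and let $\mathcal E$ be an event that may depend on $z_\pm$. Suppose that, for each pair $z_\pm$, its conditional $\mu$-probability given the field outside $B_R(z_-)\cup B_R(z_+)$ is at most $\delta$. Then $\mathbb P(\mathcal E)\le CR^2\delta$.

(iii) $\mathbb P(G(M)^c)+\mathbb P'(G(M)^c)\le Ce^{-cM^\gamma}$.

*Proof.* (i) Fix a column in the range of $S_+$ or $S_-$. By (W), with probability tending to one, $|\phi_x-\theta(x\cdot e)^+|\le C(r\vee|x|)^{1-\gamma}$ for all $x$. On this event we descend through the dyadic scales $\rho\le r$, starting with $P_{2r}(x)=\theta(x\cdot e)^+$.

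At stage $\rho$, choose a site $z_\rho$ of the column within distance $2$ of the contact line of $P_{2\rho}$. If $\mathcal R(z_\rho,\rho)$ holds, it provides the next profile $P_\rho$. By Remark 3.4(ii), successive normals differ by $O(\rho^{-\gamma})$ and $|z_{\rho/2}-z_\rho|\le C\rho^{1-\gamma}$. Summing these bounds, whenever stage $\rho$ is reached we have
$$|\phi_x-\theta((x-z_\rho)\cdot e)^+|\le C_1(\rho\vee|x-z_\rho|)^{1-\gamma}\quad\text{for all }x,$$
with $C_1$ independent of $\rho$.

So a failure at stage $\rho$ produces a site $z$ of the column with $E_z(C_1,\rho^2)\cap\mathcal R(z,\rho)^c$. The first event is measurable outside $B_{\rho^2}(z)$. By Theorem 3.3 and (5.2), such a failure has probability at most $C\rho^2e^{-\rho^\gamma}$. Hence, with probability at least $3/4$, the construction reaches a fixed large scale $\rho_1$. It then gives a site of $S_\pm$ satisfying $G_z(M_0)$, where $M_0=C_1\rho_1$. Two columns both succeed with probability at least $1/2$. Sum over $cr^2$ pairs of disjoint columns.

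(ii) For $R\le r$, replace $E_{z_\pm}$ by $E_{z_\pm}(M_0,R)$, condition, and use (5.2) and (i). For $R>r$, use $|S_\pm|\le Cr^2$.

(iii) Let $z=z_\pm$, and let $z^*\in\Sigma_z$ be at bounded distance from $z$. On $E_z$ we have $\phi_{z^*}\le C$. Suppose that $\mathcal R(z^*,\rho)$ holds for all dyadic $\rho\ge cM$. Each of its profiles agrees with $\theta((x-z)\cdot e)^+$ on $\Sigma_z\cap B_\rho(z^*)$ up to $O(\rho^{1-\gamma})$. By Remark 3.4(ii), it does so on the whole ball. Thus $G_z(M)$ holds. Now use (ii) and Theorem 3.3. Translation by $k$ changes $M$ only by a constant factor. ∎

### 5.2 Shifts

Write $\langle f,f'\rangle=\sum\nabla f\,\nabla f'$, summed over all edges, and $\|f\|^2=\langle f,f\rangle$. Choose $\alpha>0$ with
$$\theta k\cdot e<2\alpha<\sqrt{2\pi}.$$
Choose a smooth function $\sigma$ with values in $[0,1]$, compact support in $(0,\pi)$ and $\sigma=1$ near $\pi/2$, such that
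$$\beta:=\frac{\alpha^2}2\int_0^\pi\sigma'(\vartheta)^2\,d\vartheta<1.$$
This is possible because the infimum of the integral is $4/\pi$. It is the only place where the constant $\sqrt{2\pi}$ is used.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $\vartheta$ be the polar angle of $x-z$, normalized so that $e$ has angle $\pi/2$. Put
$$g_z(x)=\alpha\,\sigma(\vartheta)\,\chi(|x-z|/L)\,\big(1-\chi(4|x-z|/r)\big).$$
Put $g_0(x)=\alpha\bar g(x/r)$, where $\bar g$ is smooth with values in $[0,1]$, has compact support in $\{x\cdot e>1/16\}$, and equals $1$ on $\{|x^\parallel|\le2,\ 1/8\le x\cdot e\le2\}$. Finally,
$$g=g_{z_-}+g_{z_+}+g_0 .$$

The parameters are chosen in the order $M\ge10\alpha$, then $L$, then $r$, each large. In particular, on $G_z(2M)$ we have $\phi>10\alpha$ on the support of $g_z+g_0$. In this subsection constants may depend on $M$ and $L$. We write $\omega$ for nondecreasing functions with $\omega(0+)=0$ that do not depend on $r$.

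**Lemma 5.3.** Let $S$ be $S_+$ or $S_-$. Let $f_z$, $z\in S$, be one of the four families $\pm g_z$ and $\pm(g_z+g_0)$. For every Gibbs measure $\nu$, every $M'\le M+2\alpha$ and every measurable $\Psi$ with $0\le\Psi\le1$,
$$\frac1r\sum_{z\in S}\nu\big[\mathbb 1_{G_z(M')}\Psi(\phi+f_z)\big]\le\omega(\nu[\Psi]).$$

*Proof.* For finitely supported $f$ put $D_f=e^{\langle f,\phi\rangle-\|f\|^2/2}$. If $\phi>|f|$ on the support of $f$ whenever $\Phi(\phi)\neq0$, a change of variables gives

$$
\nu[\Phi\,D_f]=\nu[\Phi(\phi+f)]. \tag{5.3}
$$

Here $\Phi$ is extended by zero to configurations with a negative height.

For dyadic $\rho\in[1,r/100]$ put $f_z^\rho=\chi(|\cdot-z|/\rho)f_z$ and $t_\rho=\log(r/\rho)$. The gradients of $f_z$ and $f_z^\rho$ are $O((1+|x-z|)^{-1})$. Computing in polar coordinates,

$$
\|f_z^\rho\|^2=2\beta t_\rho+O(1),\qquad\langle f^\rho_z,f_z\rangle=2\beta t_\rho+O(1). \tag{5.4}
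$$

Fix $\varepsilon>0$ with $\beta+\varepsilon<1$. For $T\ge0$ let $\Theta_z$ be the event that $\langle f_z^\rho,\phi\rangle\le(2\beta+\varepsilon)t_\rho+T$ for all $\rho$.

*The truncation is harmless.* If $\phi+f_z\notin\Theta_z$, then $\langle f^\rho_z,\phi\rangle>\varepsilon t_\rho+T-C$ for some $\rho$. Apply Markov's inequality and (5.3) with $f=\frac\varepsilon2f_z^\rho$. The probability of this event intersected with $G_z(M')$ is at most
$$Ce^{-\varepsilon T/2-\varepsilon^2t_\rho/4}\,\nu(G_z(2M)).$$
Sum over $\rho$, and over $z$ using (5.2). The terms with $\phi+f_z\notin\Theta_z$ thus contribute at most $Ce^{-\varepsilon T/2}$.

*Second moment.* By (5.3), the remaining terms contribute at most $\nu[\Psi W]$, where
$$W=\frac1r\sum_{z\in S}D_{f_z}\mathbb 1_{\Theta_z\cap G_z(M'+2\alpha)}.$$
Given $z,z'$, choose $\rho$ comparable to $1+|z-z'|$, and put $f=f_{z'}+f_z-f_z^\rho$. The function $f_z-f_z^\rho$ is supported in $B_{2\rho}(z)$. So the gradient bounds give $\langle f_{z'},f_z-f^\rho_z\rangle=O(1)$. With (5.4) we obtain, on $\Theta_z$,
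$$D_{f_z}D_{f_{z'}}\le D_{f_z}D_{f_{z'}}\,e^{(2\beta+\varepsilon)t_\rho+T-\langle f_z^\rho,\phi\rangle}\le Ce^{T}e^{(\beta+\varepsilon)t_\rho}D_f .$$
Apply (5.3) to $f$, and then (5.2):
$$\nu[W^2]\le\frac{Ce^T}{r^2}\sum_{z,z'}\Big(\frac r{1+|z-z'|}\Big)^{\beta+\varepsilon}\nu\big(G_z(2M)\cap G_{z'}(2M)\big)\le Ce^T .$$
So the expression in the lemma is at most $Ce^{-\varepsilon T/2}+Ce^{T/2}\nu[\Psi]^{1/2}$. Optimize over $T$. ∎

The rectangles $\Lambda(z_-,z_+)$ are not nested, so Doob's inequality does not apply to the whole family. Monotonicity lets us treat the two sides one after the other.

**Proposition 5.4.** Let $\nu$ be a Gibbs measure, and let $A$ be an increasing event depending only on sites in $B_{r/2}(0)$. Then
$$\frac1{r^2}\sum_{z_-,z_+}\nu\big[\mathbb 1_{G(M)}\,\mu_\Lambda^{\phi+g}(A)\big]\le\omega(\nu(A)).$$
The same holds for decreasing $A$, with $\phi-g$ in place of $\phi+g$.

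*Proof.* We treat the increasing case. The other is symmetric, with negative heights replaced by zero. For $z\in S_-$ put
$$N_z(\phi)=\max_{z_+}\mu^\phi_{\Lambda(z,z_+)}(A),\qquad G'_z=G_z(M+2\alpha).$$
By (5.2), the function
$$\Psi=\frac cr\sum_{z\in S_-}\mathbb 1_{G'_z}N_z(\phi+g_z)$$
is at most $1$. Apply Lemma 5.3 to the family $g_{z_+}+g_0$. It bounds the expression in the proposition by $C\omega(\nu[\Psi])$.

To estimate $\nu[\Psi]$, let $\Lambda^z$ be the largest of the rectangles $\Lambda(z,z_+)$. Let $\mathcal F_z$ be generated by the field outside $\Lambda^z$. The function $N_z$ is increasing, and $g_z$ vanishes at all sites of $\Lambda^z$ on which $N_z$ depends. Since $\mu^\phi_{\Lambda^z}\preceq\mu^{\phi+g_z}_{\Lambda^z}$, Doob's $L^2$ inequality along the nested rectangles $\Lambda(z,\cdot)$ gives
$$Y_z:=\nu\big[N_z(\phi+g_z)\mid\mathcal F_z\big]\le\mu^{\phi+g_z}_{\Lambda^z}(N_z)\le2\,\mu^{\phi+g_z}_{\Lambda^z}(A)^{1/2}\le2N(\phi+g_z)^{1/2},$$
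where $N(\phi)=\max_z\mu^\phi_{\Lambda^z}(A)$. The rectangles $\Lambda^z$ are nested too, so $\nu[N]\le2\nu(A)^{1/2}$.

The event $E'_z=E_z(M+2\alpha,0)$ belongs to $\mathcal F_z$ and contains $G_z'$. Hence
$$\nu\big[\mathbb 1_{G'_z}N_z(\phi+g_z)\mid\mathcal F_z\big]\le\mathbb 1_{E'_z}\big(\nu(G'_z\mid\mathcal F_z)\,Y_z\big)^{1/2}.$$
The Cauchy–Schwarz inequality, (5.2) and Lemma 5.3 now give
$$\nu[\Psi]^2\le\frac Cr\sum_z\nu\big[\mathbb 1_{G'_z}Y_z\big]\le C\omega\big(\nu[N^{1/2}]\big).$$
Composing these bounds proves the claim. ∎

### 5.3 Coupling

Let $\Gamma^+$ and $\Gamma^-$ be the wet and the dry part of $\{y\in\Gamma:\varrho(y)\ge2L\}$, that is, the parts in direction $e$ and $-e$ from the points $z_\pm$. By construction, $g\ge\alpha$ on $\Gamma^+$.

**Proposition 5.5.** Let $M$, $L$ and $r$ be large, in this order. There are random $z_\pm,\phi,\phi'$ such that $(z_-,z_+,\phi)\sim\mathbb P$, $(z_-,z_+,\phi')\sim\mathbb P'$, and with probability at least $0.9$,
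$$\phi'-\phi\le2\alpha\ \text{ on }\Gamma^+,\qquad\sum_{y\in\Gamma^-}\varrho(y)(\phi'_y-\phi_y)^+\le1 .$$

*Proof.* Consider the two neighbourhoods
$$U=\{\varrho>L,\ \operatorname{dist}(\cdot,\Gamma)<\varrho/100\},\qquad U_*=\{\varrho>L/2,\ \operatorname{dist}(\cdot,\Gamma)<\varrho/50\}.$$
Each splits into a wet and a dry part, $U^\pm$ and $U_*^\pm$, which are not adjacent. The sectors $\Sigma_{z_\pm}$ and their translates by $-k$ avoid $U_*\cup\Lambda$. So resampling the field according to (1.1) in a subset of $U_*\cup\Lambda$ preserves both $\mathbb P$ and $\mathbb P'$.

We start with $(z_-,z_+,\phi)\sim\mathbb P$ and $\phi'=\tau_k\phi$, and resample both fields in $U$. Below, $o(1)$ refers to $L\to\infty$, uniformly in large $r$.

*The wet part is nearly Gaussian.* Let $V$ be $U^+$ or $U_*^+$. The variance of the free field in $V$ at $y$ is at most $C\log\varrho(y)$, since $z_\pm\notin V$. So the centred field $\zeta\sim\mathcal N^0_V$ satisfies $|\zeta|\le\varrho^{1/2}$ on $V$ with probability $1-o(1)$.

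On $G(M)$ we have $\phi\ge c\varrho$ on $V\cup\partial V$. The random walk from $y$ leaves $V$ within distance $\varrho(y)/2$ with probability at least $c$. Hence $h_V\phi\ge c\varrho$, and $\mathcal N_V^\phi$ is positive with probability $1-o(1)$. The measures $\mu^\phi_V$ and $\mathcal N^\phi_V$ coincide when conditioned on positivity. Moreover, the mean $\mu^\phi_V$-probability of having a zero is at most $\mathbb P(G(M)^c)$. Therefore

$$
\mathbb E\,\|\mu^\phi_V-\mathcal N_V^\phi\|_{\rm TV}\le C\,\mathbb P(G(M)^c)+o(1). \tag{5.5}
$$

The same holds under $\mathbb P'$. Up to errors of this size, we can resample in $U^+$ with a common centred free field. The difference of the new fields is then $h_{U^+}(\tau_k\phi-\phi)$.

*The harmonic difference.* By (5.5) we may suppose that $\phi=h+\zeta$ in $U_*^+$, where $h=h_{U_*^+}\phi$ and $\zeta$ is an independent centred free field. On $G(M)\cap\{|\zeta|\le\varrho^{1/2}\}$, the function $h$ is locally within $CM\varrho^{1-\gamma}$ of an affine function with gradient $\theta e$. Interior gradient estimates give
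$$h(x+k)-h(x)=\theta k\cdot e+O(ML^{-\gamma}),\qquad x\in\partial U^+ .$$

Let $\mathsf H(y,x)$ be the harmonic measure of $U^+$. The covariance operator of $\nabla\zeta$ is at most the identity. So $\sum_x\mathsf H(y,x)(\zeta_{x+k}-\zeta_x)$ is a centred Gaussian variable with variance at most $C\max_x\mathsf H(y,x)$.

Each $x\in\partial U^+$ is at bounded distance from an infinite path outside $U^+$. By Beurling's estimate [LL, Section 6.8], a walk started next to $x$ travels distance $t$ inside $U^+$ with probability at most $Ct^{-1/2}$. Reversing time and using the bound on the Green function, we get $\mathsf H(y,x)\le C\varrho(y)^{-1/3}$ for $y\in\Gamma^+$.

There are $O(t)$ sites of $\Gamma$ with $\varrho\le t$. By a union bound, $h_{U^+}(\tau_k\phi-\phi)\le2\alpha$ on $\Gamma^+$, except with probability $C\,\mathbb P(G(M)^c)+o(1)$.

*The dry part.* In $U^-$ we resample so that both new fields dominate a common field with law $\mu^0_{U^-}$. For $y\in\Gamma^-$ put $n=\varrho(y)/200$ and $B=B_n(y)\subset U^-$. Given $z_\pm$, the new fields satisfy

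$$
\mathbb E(\phi'_y-\phi_y)^+\le\mathbb E\big[\mu_B^{\phi'}(\phi_y)-\mu_B^0(\phi_y)\big]. \tag{5.6}
$$

Consider all $y\in\Gamma^-$ with $\varrho(y)\in[t,2t]$, where $t\ge L$ is dyadic. On $G(t^{\gamma/2})$, all sites within distance $2n$ of such a $y$ are $n'$-dry for a dyadic $n'$ of order $n$. By Remark 3.4(i), the field is at most $n^{\varepsilon_0}$ at these sites, unless an event $\mathcal R(x,\lambda)$ with $n^{\varepsilon_0}/2\le\lambda\le n'$ fails at one of them. By Theorem 3.3 and Lemma 5.2(ii),(iii), the exceptional cases have probability at most $Ce^{-t^c}$.

Thus, except with probability $Ce^{-t^c/2}$, the field $\phi'$ is tame for all these balls. For tame boundary conditions, Proposition 4.2 bounds the integrand in (5.6) by $n^{-10}$. The other boundary conditions contribute $o_t$, by the Cauchy–Schwarz inequality and the moment bounds from Lemma 5.2(iii). Summing over $t$ gives
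$$\mathbb E\sum_{y\in\Gamma^-}\varrho(y)(\phi'_y-\phi_y)^+=o(1).$$
Markov's inequality completes the proof. ∎

*Proof of Theorem 5.1.* Put $\mu'=\tau_k\mu$. Suppose that $\mu'(f)>\mu(f)$ for some bounded increasing local function $f$. By tail triviality, for every $\delta>0$ there is $n$ such that the increasing local event
$$A=\big\{\phi:\ \mu^\phi_{B_n(0)}(f)>\tfrac12(\mu(f)+\mu'(f))\big\}$$
satisfies $\mu(A)\le\delta$ and $\mu'(A^c)\le\delta$. We fix $M$ and $L$ first, then $\delta$, and then $r$.

Take the coupling of Proposition 5.5. By Lemma 5.2(iii) and invariance under resampling in $\Lambda$, with probability at least $0.9$ both fields lie in $G(M)$ and $\mu^{\phi'}_\Lambda(G(M))\ge\frac12$. By Lemma 5.2(i), Proposition 5.4 and Markov's inequality, there is a realization which in addition satisfies the conclusion of Proposition 5.5 and

$$
\mu_\Lambda^{\phi+g}(A)\le C\omega(\delta),\qquad\mu^{\phi'-g}_\Lambda(A^c)\le C\omega(\delta). \tag{5.7}
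$$

Fix this realization. On $\Gamma$ put $\eta=(\phi'-\phi-2g)^+$, so that $0\le\phi'-g-\eta\le\phi+g$. The function $\eta$ vanishes on $\Gamma^+$ and is at most $(\phi'-\phi)^+$ on $\Gamma^-$. At the remaining $O(L)$ sites it is at most $CML$. For a configuration $\xi$ in $\Lambda$ put
$$X(\xi)=\sum_{y\in\Gamma}\ \sum_{x\in\Lambda,\,x\sim y}\eta_y\,\xi_x .$$
On $G(M)$ we have $X\le K_0$, with $K_0$ depending only on $M$ and $L$. Since $X$ is increasing,
$$\mu_\Lambda^{\phi'-g}(e^{-X})\ge\mu_\Lambda^{\phi'}(e^{-X})\ge\tfrac12e^{-K_0}.$$
Lowering the boundary values by $\eta$ multiplies the density by a constant times $e^{-X}$. Therefore
$$\mu_\Lambda^{\phi+g}(A^c)\le\mu_\Lambda^{\phi'-g-\eta}(A^c)\le2e^{K_0}\,\mu_\Lambda^{\phi'-g}(A^c).$$
With (5.7) this gives $1\le C(1+2e^{K_0})\,\omega(\delta)$, which is false for small $\delta$. ∎

## 6 Application to the wetting model in (2+1)-dimension

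**Theorem 6.1.** Let $d=2$ and $F>0$.

(i) If $F<\pi$, then $\mu^{\rm dry}$ is the only Gibbs measure.

(ii) Let $\mu\ne\mu^{\rm dry}$ be an extremal Gibbs measure. Then there is a primitive vector $q\in\mathbb Z^2$ with $\pi|q|^2\le F$ such that, almost surely,
$$\phi_x=\sqrt{2F}\,\Big(\frac{x\cdot q}{|q|}\Big)^++O(|x|^{1-\gamma}).$$
Moreover, $\tau_k\mu=\mu$ if $k\cdot q=0$, and $\mu\preceq\tau_k\mu$ if $k\cdot q>0$.

*Proof.* (ii) By Theorem 4.3, $\mu$ satisfies (W) with a deterministic direction $e$. If $\theta|k\cdot e|<\sqrt{2\pi}$, then Theorem 5.1, applied to $k$ and $-k$, gives $\tau_k\mu=\mu$. This is impossible if $k\cdot e>0$, because then $\phi_{nk}\to\infty$ almost surely.

So the subgroup $\{k\cdot e:k\in\mathbb Z^2\}$ of $\mathbb R$ has no nonzero element of modulus less than $\sqrt{2\pi}/\theta$. It is therefore discrete, and $e=q/|q|$ for a primitive $q\in\mathbb Z^2$. The subgroup then equals $|q|^{-1}\mathbb Z$. Hence $|q|^{-1}\ge\sqrt{2\pi}/\theta$, that is, $F\ge\pi|q|^2$. The invariance and the monotonicity follow from Theorem 5.1.

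(i) If $F<\pi$, no such $q$ exists. So $\mu^{\rm dry}$ is the only extremal Gibbs measure, and hence the only Gibbs measure. ∎

Together with Corollary 2.6, this describes the equilibria of the dynamics (1.2) in large volumes.

**Corollary 6.2.** Let $d=2$ and $0<F<\pi$. For any $\Lambda_n\uparrow\mathbb Z^2$ and any boundary conditions $b_n$, every weak limit point of $\mu^{b_n}_{\Lambda_n}$ is a convex combination of $\mu^{\rm dry}$ and $\delta_{\phi\equiv\infty}$. In particular, no choice of boundary conditions holds a contact line near the origin.

**Remark 6.3.** For $d=2$ we have $p_G=\frac12\log2\pi-2\mathsf G/\pi\approx0.336$, where $\mathsf G$ is Catalan's constant. By (2.1), $0<F<\pi$ for $1.5\le s\le27$, while $F>\pi$ for $s\ge33$.

**Remark 6.4.** Theorem 6.1(ii) is a necessary condition. We have not determined which of the finitely many admissible directions occur. For $d=3,4$, Theorem 4.3 gives the asymptotic shape of every Gibbs measure, but it does not decide which normals $e$ occur.
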